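\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\VA}{V_{\tilde{\mathcal A}}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Clifford-like algebras, normal ordering\\[3pt]
and $\phi$-coordinated modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
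\end{center}

\begin{abstract}
Li, Tan and Wang proved that the restricted modules for the Clifford-like
algebra of Jing and Nie are exactly the $\phi$-coordinated modules for a
certain quantum vertex algebra. We give a short proof of this theorem from the
definitions. After division by a scalar factor, the Clifford-like relations say
that the two generating fields commute and are inverse to each other. It
follows that the quantum vertex algebra lives on a commutative ring, and that
its action on a restricted module is obtained by an exponential substitution.
\end{abstract}

\section{Introduction}

The vertex operators by which Jing and Nie \cite{JN} realized the symplectic
and orthogonal Schur functions obey a twisted form of the free fermion
relations. If we write $Y^{+}(x)$ and $Y^{-}(x)$ for their fields $Y(x)$ and
$Y^{*}(x)$, the relations are
\begin{equation}\label{relA}
Y^{\ep}(x)Y^{\eta}(y)+(y/x)^{\ep\eta}\,Y^{\eta}(y)Y^{\ep}(x)
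=\delta_{\ep,-\eta}\,\delta(x/y)\qquad(\ep,\eta=\pm1).
\end{equation}
Li, Tan and Wang \cite{LTW} studied the algebra $\A$ so defined, along with a
companion algebra $\tA$ whose relations are
\begin{equation}\label{relAt}
\tilde Y^{\ep}(x)\tilde Y^{\eta}(y)
+e^{\ep\eta(y-x)}\,\tilde Y^{\eta}(y)\tilde Y^{\ep}(x)
=\delta_{\ep,-\eta}\,y^{-1}\delta(x/y).
\end{equation}
They made the universal vacuum $\tA$-module $\VA$ into a quantum vertex algebra
in the sense of \cite{Li-nonlocal}. Their main theorem
\cite[Theorem 4.12]{LTW} identifies restricted $\A$-modules with
$\phi$-coordinated $\VA$-modules, where $\phi(x,z)=xe^{z}$.

The proof in \cite{LTW} rests on Li's general theorem that every
$S_{trig}$-local set of fields generates a weak quantum vertex algebra
\cite[Theorem 5.4]{Li-phi}. Four more results of \cite{Li-phi} (Propositions
5.3, 5.6, 5.9 and Lemma 6.7) carry relations back and forth between such an
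algebra and its modules. The structure of $\VA$ comes from general results of
\cite{Li-const} and \cite{KL}, and a realization by pseudo-automorphisms shows
that $\VA\neq0$. Our purpose is to prove the theorem, and to construct the
vertex operators of $\VA$, with none of these tools. We assume only the basic
rules for the formal delta function.

Let us describe the argument. The exchange factor $-y/x$ in (\ref{relA}) is the
quotient of $1-y/x$ by $1-x/y$, which suggests the normal-ordered product
$$N^{\ep,\eta}(x,y)=(1-y/x)^{-\ep\eta}\,Y^{\ep}(x)Y^{\eta}(y).$$
On a restricted module, (\ref{relA}) turns out to be \emph{equivalent} to
$$N^{\ep,\eta}(x,y)=N^{\eta,\ep}(y,x),\qquad N^{+,-}(y,y)=1.$$
The same holds for (\ref{relAt}), with $1-e^{y-x}$ in place of $1-y/x$. Thus
both algebras are governed by the relations of two commuting series $t^{\pm}(z)$
with $t^{+}(z)t^{-}(z)=1$. For $\tA$, this identifies $\VA$ with the commutative
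ring $B$ generated by the coefficients of $t^{\pm}(z)$. For $\A$, it shows that
the $r$-fold normal-ordered products $N$ on a restricted module $W$ give a
well-defined linear map on $B$,
$$Y_W\bigl(t^{\ep_1}(z_1)\cdots t^{\ep_r}(z_r),x\bigr)
=N(xe^{z_1},\dots,xe^{z_r}).$$
The module axiom then holds because the exponential substitution turns one of
the two scalar factors into the other. The converse comes from the case $r=2$
of the same formula.

The ingredients have precedents. Our normal ordering imitates that of lattice
vertex operators \cite{FLM}. The ring $B$ is the rank one case of the
differential bialgebra attached to a lattice in \cite{Bo}, \cite{Li-smash} and
\cite{JKLT}; the last paper uses it to deform lattice vertex algebras into
quantum vertex algebras. Formula (\ref{vertex}) below is an instance of
Borcherds' bicharacter construction \cite{Bo}, which Anguelova and Bergvelt
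\cite{An,AB} applied to the vertex operators of symmetric function theory.
Defining a $\phi$-coordinated module by substituting $x_i=xe^{z_i}$ in a
regularized product of currents is the method used by Ko\v zi\'c \cite{Ko} for
quantum affine algebras. What we add is the reduction of both (\ref{relA}) and
(\ref{relAt}), on arbitrary restricted modules, to the presentation of $B$, and
the resulting proof. Unlike the theory in \cite{Li-phi}, this reduction depends
on the particular form of the relations.

Section 2 contains the definitions and a lemma on formal series. In Section 3 we
put the relations of $\A$ and $\tA$ in commutative form. In Section 4 we
determine $\VA$ and prove the theorem.

\section{Preliminaries}

Here we fix our conventions and state the two definitions, from
\cite{Li-nonlocal} and \cite{Li-phi}, which enter the theorem.

We work over $\C$, and $\N=\{0,1,2,\dots\}$. For a vector space $W$, put
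$$\E(W)=\Hom(W,W((x))),\qquad
W((x_1,\dots,x_r))=W[[x_1,\dots,x_r]][x_1^{-1},\dots,x_r^{-1}].$$
The larger space $W((x_1))\cdots((x_r))$ is a vector space over the field
$\C((x_1))\cdots((x_r))$, so nonzero scalar series may be cancelled in it. An
expression $f(x\pm y)$ is expanded in nonnegative powers of the second variable.
The series $\delta(x)=\sum_{n\in\Z}x^n$ satisfies
\begin{gather}
(x-y)^{-1}+(y-x)^{-1}=y^{-1}\delta(x/y),\label{two}\\
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)
=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr),\label{three}
\end{gather}
and the usual substitution rules, such as $F(x,y)\delta(x/y)=F(y,y)\delta(x/y)$
for $F\in W((x,y))$; see \cite[Chapter 2]{LL}.

\begin{definition}
Let $V$ be a vector space with a vector $\vac$ and a linear map $V\to\E(V)$,
written $u\mapsto Y(u,x)=\sum_n u_nx^{-n-1}$. It is called a \emph{weak quantum
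vertex algebra} if $Y(\vac,x)=1_V$, if $Y(u,x)\vac\in u+xV[[x]]$ for all $u$,
and if for each pair $u,v\in V$ there are finitely many $u^{(i)},v^{(i)}\in V$
and $f_i\in\C((x))$ with
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y(u,x_1)Y(v,x_2)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)
\sum_i f_i(-x_0)Y(v^{(i)},x_2)Y(u^{(i)},x_1)\\
=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)Y(Y(u,x_0)v,x_2).
\end{multline}
\end{definition}

\begin{definition}\label{defphi}
A linear map $V\to\E(W)$, $u\mapsto Y_W(u,x)$, makes $W$ a
\emph{$\phi$-coordinated $V$-module} if $Y_W(\vac,x)=1_W$ and each pair
$u,v\in V$ satisfies, for some $k\in\N$,
\begin{gather}
(x_1-x_2)^kY_W(u,x_1)Y_W(v,x_2)\in\Hom(W,W((x_1,x_2))),\label{phi1}\\
\bigl((x_1-x_2)^kY_W(u,x_1)Y_W(v,x_2)\bigr)\big|_{x_1=x_2e^{x_0}}
=(x_2e^{x_0}-x_2)^k\,Y_W(Y(u,x_0)v,x_2).\label{phi2}
\end{gather}
\end{definition}

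\begin{rmk}\label{unique}
Conditions (\ref{phi1}) and (\ref{phi2}) persist when $k$ is increased, and they
determine every $Y_W(u_nv,x)$ from $Y_W(u,x)$ and $Y_W(v,x)$. Hence, if $V$ is
generated from $\vac$ by the operators $u_n$ with $u$ in a subset $U$, then
$Y_W$ is determined by its values on $U$. The same is true of $Y$ itself.
Indeed, if we apply (\ref{jacobi}) to $w\in V$ and take $\Res_{x_1}x_1^l$ with
$l$ large, the second term drops out and leaves
$$(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)w=(x_0+x_2)^lY(Y(u,x_0)v,x_2)w.$$
\end{rmk}

We shall use the following form of the factor theorem.

\begin{lem}\label{factor}
Let $F\in W((x,y))$. If $F(ye^z,y)\in z^kW((y))[[z]]$, then
$F\in(x-y)^kW((x,y))$. If $F(ye^z,y)=0$, then $F=0$.
\end{lem}

\begin{proof}
After multiplying by a monomial we may write $F=\sum_{d\ge0}y^dp_d(x/y)$, where
$p_d\in W[s]$ has degree at most $d$. Then $F(ye^z,y)=\sum_dy^dp_d(e^z)$, and
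the order of $p_d(e^z)$ at $z=0$ equals the order of $p_d(s)$ at $s=1$. This
gives both assertions.
\end{proof}

\section{Clifford-like algebras $\A$ and $\tA$}

In this section we rewrite the relations of the two algebras in terms of
normal-ordered products, treating both at once.

\begin{definition}
A \emph{restricted $\A$-module} is a vector space $W$ with two fields
$Y^{\pm}(x)\in\E(W)$ satisfying (\ref{relA}). A \emph{restricted $\tA$-module}
is a vector space $W$ with two fields $\tilde Y^{\pm}(x)\in\E(W)$ satisfying
(\ref{relAt}).
\end{definition}

The relations with $(\ep,\eta)=(-,+)$ are not listed in \cite{LTW}, but they are
equivalent to those with $(\ep,\eta)=(+,-)$. Both (\ref{relA}) and
(\ref{relAt}) have the form
\begin{equation}\label{rel}
\psi^{\ep}(x)\psi^{\eta}(y)+q^{\ep\eta}\,\psi^{\eta}(y)\psi^{\ep}(x)
=\delta_{\ep,-\eta}\,\Delta,
\end{equation}
where $(q,\Delta)=(y/x,\ \delta(x/y))$ for $\A$, and
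$(q,\Delta)=(e^{y-x},\ y^{-1}\delta(x/y))$ for $\tA$. Put
$$\kappa(x,y)=1-q .$$
Then $\kappa(x,y)=(x-y)/g$ for a unit $g$ of $\C((x,y))$: in the first case
$g=x$, and in the second $g$ is a power series in $x-y$ with constant term $1$.
In both cases $\Delta=g\,y^{-1}\delta(x/y)$. We always take
$\kappa(x,y)^{-1}=g\,(x-y)^{-1}$ in $\C((x))[[y]]$. Since
$q\,\kappa(y,x)=-\kappa(x,y)=(y-x)/g$, identity (\ref{two}) gives
\begin{equation}\label{scalar}
\kappa(x,y)^{\ep\eta}+q^{\ep\eta}\kappa(y,x)^{\ep\eta}
=\delta_{\ep,-\eta}\,\Delta .
\end{equation}

\begin{lem}\label{key}
Let $\psi^{\pm}(x)\in\E(W)$ and put
$N^{\ep,\eta}(x,y)=\kappa(x,y)^{-\ep\eta}\psi^{\ep}(x)\psi^{\eta}(y)$. The
relations (\ref{rel}) hold if and only if
\begin{equation}\label{comm}
N^{\ep,\eta}(x,y)=N^{\eta,\ep}(y,x)\ \text{ for all }\ep,\eta,
\qquad N^{+,-}(y,y)=1_W.
\end{equation}
\end{lem}

Note that the first condition places $N^{\ep,\eta}(x,y)w$ in
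$W((x))((y))\cap W((y))((x))=W((x,y))$ for each $w\in W$, so that the second
makes sense.

\begin{proof}
If the first condition holds, then by (\ref{scalar}) the left side of
(\ref{rel}) equals $\delta_{\ep,-\eta}\Delta\,N^{\ep,\eta}(y,y)$, so (\ref{rel})
is equivalent to the second condition. It remains to deduce the first condition
from (\ref{rel}).

For $\ep=-\eta$, multiply (\ref{rel}) by $\kappa(x,y)$ and use
$\kappa(x,y)\Delta=0$ and $q^{-1}\kappa(x,y)=-\kappa(y,x)$. For $\ep=\eta$, the
series $F(x,y)=\psi^{\ep}(x)\psi^{\ep}(y)w$ satisfies $F(x,y)=-qF(y,x)$. So it
lies in $W((x,y))$ and vanishes at $x=y$. By Lemma \ref{factor},
$F=\kappa(x,y)H$ with $H\in W((x,y))$, and necessarily $H=N^{\ep,\ep}(x,y)w$.
The relation now reads $\kappa(x,y)H(x,y)=\kappa(x,y)H(y,x)$, and we cancel
$\kappa(x,y)$.
\end{proof}

By a \emph{list} we mean a finite, possibly empty, sequence $X=(x_1,\dots,x_r)$
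of variables, each carrying a sign $\ep_i=\ep(x_i)$. Consider a family of series
$F(X)$, one for each sequence of signs. By analogy with \cite{St}, we call it
\emph{supersymmetric} if
\begin{itemize}
\item[(S1)] $F(X)$ is unchanged when the variables are permuted along with their
signs;
\item[(S2)] $F(x_1,\dots,x_r)|_{x_{r-1}=x_r}=F(x_1,\dots,x_{r-2})$ whenever
$\ep_{r-1}=-\ep_r$.
\end{itemize}
For any two fields $\psi^{\pm}(x)\in\E(W)$, define $N(\emptyset)=1_W$ and
\begin{equation}\label{N}
N(X)=\prod_{i<j}\kappa(x_i,x_j)^{-\ep_i\ep_j}\cdot
\psi^{\ep_1}(x_1)\cdots\psi^{\ep_r}(x_r).
\end{equation}

\begin{prop}\label{normal}
Assume (\ref{rel}) and let $w\in W$. Then the series $N(X)w$ lie in $W((X))$ and
form a supersymmetric family. If $\psi^{\pm}(x)w\in W[[x]]$, they lie in
$W[[X]]$.
\end{prop}

\begin{proof}
For $1\le i<r$ write
$$N(X)w=c\cdot\psi^{\ep_1}(x_1)\cdots N^{\ep_i,\ep_{i+1}}(x_i,x_{i+1})\cdots
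\psi^{\ep_r}(x_r)w,$$
where $c$ is the product of the remaining factors $\kappa^{\pm1}$. By Lemma
\ref{key}, this product may be computed in
$W((x_1))\cdots((x_i,x_{i+1}))\cdots((x_r))$, and neither $c$ nor the series it
multiplies changes when the entries $x_i$ and $x_{i+1}$ are exchanged. This
proves (S1). The powers of the last variable in $N(X)w$ are bounded below, and
they are nonnegative if $\psi^{\pm}(x)w\in W[[x]]$. By (S1) the same holds for
every variable. For (S2), take $i=r-1$ and set $x_{r-1}=x_r$. The factors of $c$
involving these two variables cancel in pairs, and $N^{\ep_{r-1},\ep_r}$ becomes
$1_W$.
\end{proof}

\section{Quantum vertex algebra $\VA$ and its $\phi$-coordinated modules}

In this section we realize $\VA$ on a commutative ring and then prove the main
theorem.

Let $B$ be the commutative algebra with generators $t^{\pm}_n$ $(n\in\N)$ and
relations
$$t^{+}(z)t^{-}(z)=1,\qquad\text{where }\
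t^{\pm}(z)=\sum_{n\ge0}t^{\pm}_nz^n .$$
For a list $Z$, put $t(Z)=\prod_{z\in Z}t^{\ep(z)}(z)$. The coefficients of
these series are the monomials in the generators, so they span $B$. We write
$Z+x$ and $xe^{Z}$ for the result of replacing each $z\in Z$ by $z+x$ and by
$xe^{z}$, keeping its sign.

\begin{lem}\label{univ}
Let $E$ be a vector space and $F(Z)\in E[[Z]]$ a supersymmetric family. There is
a unique linear map $B\to E$ which sends $t(Z)$ to $F(Z)$ for every list $Z$.
\end{lem}

\begin{proof}
By (S1), the rule defines a linear map on the polynomial ring in the
$t_n^{\pm}$. By (S2), this map kills the coefficients of all the series
$t(Z)(t^{+}(z)t^{-}(z)-1)$, and these span the ideal of relations.
\end{proof}

For disjoint lists $Z_i$ and $Z_j$, put
$$R_{ij}(s)=\prod_{z\in Z_i,\ z'\in Z_j}\bigl(1-se^{z'-z}\bigr)^{\ep(z)\ep(z')},
\qquad K_{ij}(x)=R_{ij}(e^{-x}).$$
These are units of $\C[s,(1-s)^{-1}][[Z_i,Z_j]]$ and of $\C((x))[[Z_i,Z_j]]$,
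respectively.

\begin{prop}\label{qva}
The formula
\begin{equation}\label{vertex}
Y(t(Z_1),x)\,t(Z_2)=K_{12}(x)\,t(Z_1+x)\,t(Z_2)
\end{equation}
makes $B$ a weak quantum vertex algebra with vacuum vector $1$.
\end{prop}

\begin{proof}
The right side lies in $B((x))[[Z_1,Z_2]]$ and is supersymmetric in each of the
two lists. Applying Lemma \ref{univ} twice, we obtain a bilinear map
$B\times B\to B((x))$. The two vacuum axioms are the cases $Z_1=\emptyset$ and
$Z_2=\emptyset$. Put
$$G(x_1,x_2)=K_{13}(x_1)K_{23}(x_2)\,t(Z_1+x_1)\,t(Z_2+x_2)\,t(Z_3).$$
Using (\ref{vertex}) twice in each line, we find
\begin{align*}
Y(t(Z_1),x_1)Y(t(Z_2),x_2)\,t(Z_3)&=K_{12}(x_1-x_2)\,G(x_1,x_2),\\
Y(t(Z_2),x_2)Y(t(Z_1),x_1)\,t(Z_3)&=K_{21}(x_2-x_1)\,G(x_1,x_2),\\
Y\bigl(Y(t(Z_1),x_0)t(Z_2),x_2\bigr)\,t(Z_3)&=K_{12}(x_0)\,G(x_2+x_0,x_2).
\end{align*}
Multiply (\ref{three}) by $K_{12}(x_0)G(x_1,x_2)$, a power series in
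$Z_1,Z_2,Z_3$ with coefficients in $B((x_0,x_1,x_2))$. In the second term write
$K_{12}(x_0)=f(-x_0)K_{21}(-x_0)$, where
\begin{equation}\label{f}
f(x)=K_{12}(-x)/K_{21}(x).
\end{equation}
By the substitution rules, the coefficient of each monomial in $Z_1,Z_2$ is the
identity (\ref{jacobi}), with $\sum_iv^{(i)}\otimes u^{(i)}\otimes f_i(x)$ the
corresponding coefficient of $t(Z_2)\otimes t(Z_1)\otimes f(x)$.
\end{proof}

The module $\VA$ is defined in \cite{LTW} as follows. Take the free algebra on
symbols $\tilde Y_n^{\pm}$ $(n\in\Z)$, and divide by the left ideal generated by
the nonempty words whose indices have nonnegative sum. On this quotient the
series $\tilde Y^{\pm}(x)=\sum_n\tilde Y^{\pm}_nx^{-n-1}$ are fields, and $\VA$
is its largest quotient module on which (\ref{relAt}) holds. Let $\vac$ be the
image of $1$, and put $\tilde a=\tilde Y^{+}_{-1}\vac$ and
$\tilde b=\tilde Y^{-}_{-1}\vac$. The next result provides the vertex structure
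used in \cite{LTW} and identifies it.

\begin{prop}\label{iso}
Exactly one weak quantum vertex algebra structure on $\VA$ has vacuum vector
$\vac$ and satisfies $Y(\tilde a,x)=\tilde Y^{+}(x)$,
$Y(\tilde b,x)=\tilde Y^{-}(x)$. It is isomorphic to $B$ by a map taking
$\tilde a$ to $t_0^{+}$ and $\tilde b$ to $t_0^{-}$.
\end{prop}

\begin{proof}
We use Section 3 with $\kappa(x,y)=1-e^{y-x}$. By (\ref{vertex}), the fields
$\psi^{\pm}(x)=Y(t_0^{\pm},x)$ on $B$ satisfy
$$N(X)\,t(Z)=\prod_{x\in X,\ z\in Z}\kappa(x,z)^{\ep(x)\ep(z)}\cdot t(X)\,t(Z)$$
for $X$ of length one, and hence by induction for every $X$. For $X$ of length
two this gives (\ref{comm}), so these fields satisfy (\ref{relAt}) by Lemma
\ref{key}. For $Z=\emptyset$ it gives $N(X)1=t(X)$. By (\ref{N}), every monomial
occurring in $\psi^{\ep_1}(x_1)\cdots\psi^{\ep_r}(x_r)1$, with $r\geq1$,
therefore has total degree at least
$$\sum_{i<j}\ep_i\ep_j=\tfrac12\bigl((\ep_1+\cdots+\ep_r)^2-r\bigr)>-r .$$
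This says that the nonempty words whose indices have nonnegative sum kill $1$.
So there is an $\tA$-module map $\pi:\VA\to B$ with $\pi(\vac)=1$, and it sends
$N(X)\vac$ to $t(X)$.

In the other direction, $\tilde Y^{\pm}(x)\vac\in\VA[[x]]$, so Proposition
\ref{normal} and Lemma \ref{univ} give a linear map $\sigma:B\to\VA$ sending
$t(X)$ to $N(X)\vac$. Then $\pi\sigma=1_B$. Moreover $\sigma$ is onto, because
by (\ref{N}) the coefficients of
$\tilde Y^{\ep_1}(x_1)\cdots\tilde Y^{\ep_r}(x_r)\vac$ are linear combinations
of those of $N(X)\vac$. Hence $\pi$ is bijective, and we transport the structure
of Proposition \ref{qva} to $\VA$. It is unique by Remark \ref{unique}.
\end{proof}

We now come to the theorem of Li, Tan and Wang.

\begin{thm}\label{main}
Every restricted $\A$-module $W$ carries exactly one $\phi$-coordinated
$\VA$-module structure such that
\begin{equation}\label{gen}
Y_W(\tilde a,x)=Y^{+}(x),\qquad Y_W(\tilde b,x)=Y^{-}(x).
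\end{equation}
Conversely, (\ref{gen}) turns every $\phi$-coordinated $\VA$-module into a
restricted $\A$-module.
\end{thm}

\begin{proof}
We identify $\VA$ with $B$, and now use Section 3 with $\kappa(x,y)=1-y/x$.

Let $W$ be a restricted $\A$-module. By Proposition \ref{normal}, the series
$N(xe^{Z})$ exist in $\E(W)[[Z]]$ and form a supersymmetric family. Lemma
\ref{univ} gives a linear map $Y_W(\cdot,x):B\to\E(W)$ with
\begin{equation}\label{YW}
Y_W(t(Z),x)=N(xe^{Z}).
\end{equation}
Lists of length zero and one yield $Y_W(1,x)=1_W$ and (\ref{gen}). From
(\ref{N}) and (\ref{vertex}), respectively, we read off
\begin{align*}
Y_W(t(Z_1),x_1)\,Y_W(t(Z_2),x_2)
&=R_{12}(x_2/x_1)\,N(x_1e^{Z_1},x_2e^{Z_2}),\\
Y_W\bigl(Y(t(Z_1),x_0)t(Z_2),x_2\bigr)
&=R_{12}(e^{-x_0})\,N(x_2e^{x_0}e^{Z_1},x_2e^{Z_2}),
\end{align*}
where $R_{12}(x_2/x_1)$ is expanded in nonnegative powers of $x_2/x_1$. The
coefficients of a given monomial in $Z_1,Z_2$ on the two right sides are finite
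sums
$$\sum_i\rho_i(x_2/x_1)F_i(x_1,x_2)\qquad\text{and}\qquad
\sum_i\rho_i(e^{-x_0})F_i(x_2e^{x_0},x_2),$$
with the same $\rho_i\in\C[s,(1-s)^{-1}]$ and $F_i\in\Hom(W,W((x_1,x_2)))$. So
(\ref{phi1}) and (\ref{phi2}) hold for the corresponding monomials $u,v\in B$ as
soon as all $(1-s)^k\rho_i(s)$ are polynomials. By linearity, $W$ is a
$\phi$-coordinated module. Uniqueness follows from Remark \ref{unique}.

Conversely, let $(W,Y_W)$ be a $\phi$-coordinated module, and put
$\psi^{\pm}(x)=Y_W(t_0^{\pm},x)\in\E(W)$. By Lemma \ref{key} it is enough to
verify (\ref{comm}). Choose $k$ as in Definition \ref{defphi} for
$u=t_0^{\ep}$, $v=t_0^{\eta}$, and let $w\in W$. As
$(x-y)\kappa(x,y)^{-\ep\eta}$ is a Laurent polynomial, (\ref{phi1}) shows that
$$F(x,y)=(x-y)^{k+1}N^{\ep,\eta}(x,y)w\in W((x,y)).$$
By (\ref{vertex}) we have
$Y(u,z)v=(1-e^{-z})^{\ep\eta}\,t^{\ep}(z)t^{\eta}(0)$, so (\ref{phi2}) gives
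$$F(ye^z,y)=(ye^z-y)^{k+1}\,Y_W(t^{\ep}(z)t^{\eta}(0),y)w .$$
This is divisible by $z^{k+1}$. By Lemma \ref{factor} and cancellation in
$W((x))((y))$, the series $N^{\ep,\eta}(x,y)w$ itself lies in $W((x,y))$, and
then
\begin{equation}\label{N2}
N^{\ep,\eta}(ye^z,y)=Y_W(t^{\ep}(z)t^{\eta}(0),y).
\end{equation}
Setting $z=0$ gives $N^{+,-}(y,y)=Y_W(1,y)=1_W$. Next, (\ref{phi2}) with $v=1$
says that $Y_W(t(Z),ye^z)=Y_W(t(Z+z),y)$. Exchange $\ep$ and $\eta$ in
(\ref{N2}), and replace $(y,z)$ by $(ye^z,-z)$. Since $B$ is commutative, we get
$$N^{\eta,\ep}(y,ye^z)=Y_W(t^{\eta}(-z)t^{\ep}(0),ye^z)
=Y_W(t^{\eta}(0)t^{\ep}(z),y)=N^{\ep,\eta}(ye^z,y).$$
Hence $N^{\eta,\ep}(y,x)=N^{\ep,\eta}(x,y)$ by Lemma \ref{factor}, and
(\ref{comm}) holds.
\end{proof}

The two constructions are inverse to each other by uniqueness. By (\ref{YW}), a
linear map which intertwines the fields $Y^{\pm}(x)$ intertwines all vertex
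operators. Therefore:

\begin{cor}
The category of restricted $\A$-modules is isomorphic to the category of
$\phi$-coordinated $\VA$-modules.
\end{cor}

\begin{rmk}
We did not need the fact that $\VA$ is an irreducible quantum vertex algebra
\cite[Theorem 4.10]{LTW}, but it too can be read from (\ref{vertex}). With $f$
as in (\ref{f}), Lemma \ref{univ} defines a map
$$S(x):\ t(Z_2)\otimes t(Z_1)\longmapsto t(Z_2)\otimes t(Z_1)\otimes f(x),$$
which supplies the data in (\ref{jacobi}). It satisfies the quantum Yang--Baxter
equation because it multiplies generating series by scalars, and it is unitary
by (\ref{f}). Thus $B$ is a quantum vertex algebra as defined in \cite{LTW}.

For irreducibility, write $t^{\pm}(z)=\tau^{\pm1}\exp(\pm\sum_{n\ge1}p_nz^n)$,
so that $B=\C[\tau^{\pm1},p_1,p_2,\dots]$ and $p_1=t_1^{+}t_0^{-}$. Then
$$Y(p_1,x)\,t(Z)=\Bigl(\sum_{n\ge1}np_nx^{n-1}
+\sum_{z\in Z}\frac{\ep(z)}{e^{x-z}-1}\Bigr)t(Z).$$
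The negative powers of $x$ show that $(p_1)_0=\tau\,\partial/\partial\tau$ and
$(p_1)_n=\partial/\partial p_n$ for $n\ge1$. So a nonzero submodule of $B$
contains some $\tau^m$. It then contains the lowest coefficient of
$Y(\tau^{-m},x)\tau^m$, which is $1$, and therefore equals $B$.
\end{rmk}

\end{document}
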